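# The primitive equations with rough transport noise: A short proof of global well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Agresti's theorem on global well-posedness and instantaneous regularization for the primitive equations with Hölder continuous transport noise, including data in critical anisotropic Besov spaces. Besides standard stochastic calculus and facts on function spaces, the only input is maximal regularity for a scalar linear SPDE in isotropic spaces. The proof works for every Hölder exponent $\gamma>0$, and so removes the restriction $\gamma>\frac12$.

## 1. Introduction

The primitive equations (PEs) describe a thin layer of fluid in hydrostatic balance. With transport noise on $\mathbb T^3$, they read

$$
\begin{aligned}
dv&=[\Delta v-u\cdot\nabla v-\nabla_HP]\,dt+\sum_{n\ge1}[\sigma_n\cdot\nabla v-\nabla_HP_n]\,d\beta^n,\\
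d\theta&=[\Delta\theta-u\cdot\nabla\theta]\,dt+\sum_{n\ge1}\chi_n\cdot\nabla\theta\,d\beta^n,\\
\partial_zP&=-\theta,\qquad \partial_zP_n=0,\qquad \operatorname{div}u=0,\qquad w|_{z=0}=0.
\end{aligned}\tag{1.1}
$$

Here $u=(v,w)$ is the velocity, $\theta$ is the temperature, $\nabla_H=(\partial_x,\partial_y)$, and the $\beta^n$ are independent Brownian motions.

Without noise, global well-posedness in $H^1$ is due to C. Cao and E.S. Titi [8]. For multiplicative noise see [10], and for transport noise with Sobolev coefficients see [2, 7]. Kraichnan's model of turbulence leads to coefficients that are only Hölder continuous. A. Agresti [1] treated exponents $\gamma>\frac12$ and left $\gamma\le\frac12$ open [1, Subsection 3.6]. We know of no other proof of his theorem.

### 1.1. Illustration – Data in $H^1$

The following special case of Theorem 3.3 contains [1, Theorem 1.1].

**Theorem 1.1** (Global well-posedness – Informal version). *Let $\sigma\in C^{\gamma_0}(\mathbb T^3;\ell^2)$ be independent of $z$, and let $\chi\in C^{\gamma_1}(\mathbb T^3;\ell^2)$, where $\gamma_0,\gamma_1>0$. Assume that $\sum_n|\sigma_n\cdot\xi|^2$ and $\sum_n|\chi_n\cdot\xi|^2$ are at most $c|\xi|^2$ for some $c<2$. Then, for all $v_0,\theta_0\in H^1$ with $\int_0^1\operatorname{div}_Hv_0\,dz=0$, the system (1.1) has a unique global solution. It depends continuously on the data, and a.s.*

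$$v\in C^{\lambda,\nu_0}_{\rm loc}((0,\infty)\times\mathbb T^3),\qquad\theta\in C^{\lambda,\nu_1}_{\rm loc}((0,\infty)\times\mathbb T^3)$$

*for all $\lambda<\frac12$ and $\nu_i<2\wedge(1+\gamma_i)$.*

### 1.2. Comparison with earlier work

From [1] we take the function spaces, the form of the bilinear estimate, and the idea that energy bounds for $\partial_zv$ suffice for continuation (cf. [13]). No result of [1] is used. The simplifications are as follows.

(a) *The pressure is a perturbation* (Lemma 2.1). Hence the linear theory needs neither the stochastic Stokes theory of [6] nor a splitting into modes.

(b) *One elementary estimate gives uniqueness, continuation and continuous dependence* (Lemma 4.4). Together with a direct fixed point argument, it replaces the abstract existence theory and blow-up criteria of [4].

(c) *Criticality matters only at time zero.* We restart at a time where the solution is subcritical, as in Leray's classical argument. Regularity then follows from a linear bootstrap.

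(d) *The energy estimates are successive and qualitative.* Each closes on its own, and a.s. finiteness is enough. No coupled estimates or tail bounds are needed.

(e) *Anisotropic maximal regularity reduces to the isotropic case by Khintchine's inequality* (Appendix A). This replaces the $\mathcal R$-boundedness, extrapolation and paraproduct arguments of [1, Appendix B]. Theorem 1.1 needs neither this step nor time weights.

Several devices are borrowed. Estimating the baroclinic mode is the idea of [8], used here in the $L^4$-form of [12, 2]. Truncation by a time-integral norm appears in [9, 4], and the subdivision of time in Lemma 4.4 is familiar from dispersive equations. The exponential weight in Section 7 is as in [16], and freezing of coefficients is as in [14, 5]. The transfer to mixed norms is modelled on the theorem of Herz and Rivière [11].

### 1.3. Notation

The filtration $(\mathscr F_t)$ satisfies the usual conditions, and all processes and coefficients are progressively measurable. We write $\overline\phi=\int_0^1\phi\,dz$ and $\widetilde\phi=\phi-\overline\phi$.

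The norm of $L^q(\mathbb T^2;L^\zeta(\mathbb T))$ is $\|\cdot\|_{q,\zeta}$, and $\|\cdot\|_q=\|\cdot\|_{q,q}$. The associated Bessel potential spaces are $H^s_{q,\zeta}$, and their real interpolation spaces are $B^s_{(q,\zeta),p}$. Sequences indexed by $n$ are measured pointwise in $\ell^2$.

We call $(a,\sigma)$ a *parabolic $C^\gamma$-pair* if $a$ and $\sigma$ are bounded in $C^\gamma(\mathbb T^3)$ uniformly in $(t,\omega)$ and, for some $c_0>0$,

$$a\xi\cdot\xi-\tfrac12\sum_n(\sigma_n\cdot\xi)^2\ge c_0|\xi|^2\qquad(\xi\in\mathbb R^3).$$

## 2. Preliminaries

### 2.1. Anisotropic spaces

Let $1<q,m,\zeta<\infty$. Mikhlin's theorem holds in mixed norms [15]. Hence $H^s_{q,\zeta}$ is a complex interpolation scale in $s$, and it is the usual Sobolev space for integer $s$. Moreover,

$$H^s_{q,\zeta}\hookrightarrow H^{s'}_{m,\zeta}\qquad\text{if }s\ge s'\text{ and }s-\tfrac2q\ge s'-\tfrac2m.\tag{2.1}$$

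Indeed, the Bessel kernel is positive and its $z$-integral is the two-dimensional Bessel kernel. So Minkowski's inequality reduces (2.1) to the Sobolev embedding on $\mathbb T^2$. In particular,

$$\|\phi\|_{m,2}\lesssim\|\phi\|_2^{2/m}\|\phi\|_{H^1}^{1-2/m}\qquad(m\ge2).\tag{2.2}$$

We also use

$$\|\psi\phi\|_{H^s_{q,\zeta}}\lesssim\|\psi\|_{C^\gamma}\|\phi\|_{H^s_{q,\zeta}}\qquad(|s|<\gamma).\tag{2.3}$$

Multiplication by the $j$-th Littlewood–Paley block of $\psi$ has norm $\lesssim2^{j(|s|-\gamma)}\|\psi\|_{C^\gamma}$. This follows from Leibniz' rule and duality for integer $s$, and from interpolation otherwise. Summing over $j$ gives (2.3). The same proof covers $\ell^2$-valued factors.

### 2.2. The hydrostatic Helmholtz projection

Set $\mathbb Q\phi=\nabla_H\Delta_H^{-1}\operatorname{div}_H\overline\phi$ and $\mathbb P=I-\mathbb Q$. These operators are bounded on all the above spaces. The ranges of $\mathbb P$ are denoted by $\mathbb H$ and $\mathbb B$. They consist of the fields with $\operatorname{div}_H\overline v=0$.

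**Lemma 2.1** (The pressure is a perturbation). *Let $0\le s<\gamma$. Let $\psi=(\psi_x,\psi_y,\psi_z)$, possibly $\ell^2$-valued, satisfy $\|\psi\|_{C^\gamma}\le M$, with $\psi_x,\psi_y$ independent of $z$. Then, for all $\varepsilon>0$ and $v\in\mathbb H^{1+s}_{q,\zeta}$,*

$$\|\mathbb Q[\psi\cdot\nabla v]\|_{H^s_{q,\zeta}}\le\varepsilon\|v\|_{H^{1+s}_{q,\zeta}}+C_{\varepsilon,M}\|v\|_{H^s_{q,\zeta}}.$$

*Proof.* Fix $\gamma'\in(s,\gamma)$. Mollifications of $\psi$ converge in $C^{\gamma'}$, uniformly over $\|\psi\|_{C^\gamma}\le M$. By (2.3), the mollification error contributes the first term. For smooth $\psi$, the condition $\operatorname{div}_H\overline v=0$ gives

$$\operatorname{div}_H\overline{\psi\cdot\nabla v}=\sum_{i,j\in\{x,y\}}\partial_i\psi_j\,\partial_j\overline v_i-\operatorname{div}_H\overline{(\partial_z\psi_z)v}.$$

The right side is of first order in $v$, and $\nabla_H\Delta_H^{-1}$ gains one derivative on $z$-independent functions. ∎

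## 3. Statement of the main result

### 3.1. Reformulation and main assumption

Let $u=u(v)=(v,-\int_0^z\operatorname{div}_Hv\,dz')$ and $\pi_n=\mathbb Q[\sigma_n\cdot\nabla v+g_n(v)]$. We study the following generalization of (1.1):

$$
\begin{aligned}
dv&=\mathbb P\Big[\operatorname{div}(a\nabla v)-u\cdot\nabla v+b\cdot\nabla v+f(v,\nabla v)+\nabla_H\!\int_0^z\!\theta\,dz'\\
&\qquad\quad+\frac h2\sum_n\big(\operatorname{div}(\pi_n\otimes\sigma_n)+b_{0,n}\pi_n\big)\Big]dt+\sum_n\mathbb P[\sigma_n\cdot\nabla v+g_n(v)]\,d\beta^n,\\
d\theta&=\operatorname{div}(\hat a\nabla\theta-u\theta)\,dt+\sum_n\chi_n\cdot\nabla\theta\,d\beta^n.
\end{aligned}\tag{3.1}
$$

Here $\operatorname{div}(\pi\otimes\sigma)=\sum_j\partial_j(\sigma_j\pi)$, and $f,g$ may also depend on $(t,\omega,\mathbf x)$. The *isothermal* problem of [1, Section 3] is obtained by deleting $\theta$ from all statements and proofs. It includes Stratonovich noise, see [1, Section 9].

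**Assumption 3.1.** All bounds below are uniform in $(t,\omega,\mathbf x)$.

1. $(a,\sigma)$ is a parabolic $C^{\gamma_0}$-pair and $(\hat a,\chi)$ is a parabolic $C^{\gamma_1}$-pair.
2. $a_{ij}$ and $\sigma_{n,j}$ are independent of $z$ for $i,j\in\{x,y\}$, and $\partial_za$, $\partial_z\sigma$ are bounded.
3. $h\in\mathbb R$, and $b$, $b_0$, $f(0,0)$, $g(0)$, $\nabla_{\mathbf x}g(0)$ are bounded. The map $f(\xi,\eta)$ is Lipschitz in $(\xi,\eta)$. The map $g$ is differentiable in $(\mathbf x,\xi)$, and $g,\nabla_{\mathbf x}g,\nabla_\xi g$ are Lipschitz in $\xi$.

*Remark 3.2.* The entry $\partial_za_{zz}$ is missing from the list in [1, Assumption 3.11], but [1, Subsection 7.2] uses bounds on vertical difference quotients of the whole matrix $a$. Some such condition is forced by the conclusion $\partial_zv\in L^2_{\rm loc}H^1$. Indeed, deterministic shear flows $v=(\phi(t,z),0)$ satisfy $a_{zz}\partial_z\phi\in H^1$, so that conclusion fails for nowhere differentiable $a_{zz}(z)$.

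### 3.2. Solutions and global well-posedness

Fix parameters such that

$$0\le\delta<1,\quad2\le q\le\tfrac2\delta\wedge\tfrac2{1-\delta},\quad0\le\rho\le1,\quad\gamma_0>1-\delta,\quad\gamma_1>|1-\delta-\rho|.\tag{3.2}$$

A pair $(p,\kappa)$ is *admissible* if $\frac{1+\kappa}p\le1-\frac1q-\frac\delta2$ and

$$\text{either }\ [\,2<p<\infty,\ 0\le\kappa<\tfrac p2-1\,]\quad\text{or}\quad[\,p=q=2,\ \kappa=0\,].\tag{3.3}$$

Put $d\mu=t^\kappa dt$, $s_0=2-\delta-2\frac{1+\kappa}p$, and

$$E^s_{q,\zeta}=\mathbb H^s_{q,\zeta}\times H^{s-\rho}_{q,\zeta},\qquad X_\vartheta=E^{2\vartheta-\delta}_{q,2},\qquad \mathrm{Tr}=\mathbb B^{s_0}_{(q,2),p}\times B^{s_0-\rho}_{(q,2),p}.$$

For $U=(v,\theta)$, write (3.1) as

$$dU=(AU+F(U))\,dt+\sum_n(B_nU+G_n(U))\,d\beta^n,\tag{3.4}$$

where

$$
\begin{aligned}
\mathcal Av&=\mathbb P\Big[\operatorname{div}(a\nabla v)+\tfrac h2\sum_n\operatorname{div}(\mathbb Q[\sigma_n\cdot\nabla v]\otimes\sigma_n)\Big],\qquad \mathcal B_nv=\mathbb P[\sigma_n\cdot\nabla v],\\
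AU&=\Big(\mathcal Av+\mathbb P\nabla_H\!\int_0^z\!\theta\,dz',\ \operatorname{div}(\hat a\nabla\theta)\Big),\qquad B_nU=(\mathcal B_nv,\chi_n\cdot\nabla\theta),\\
F(U)&=-\big(\mathbb P[u\cdot\nabla v],\operatorname{div}(u\theta)\big)+(F_0(v),0),\qquad G_n(U)=(\mathbb Pg_n(v),0),\\
F_0(v)&=\mathbb P\Big[b\cdot\nabla v+f(v,\nabla v)+\tfrac h2\sum_n\big(\operatorname{div}(\mathbb Qg_n(v)\otimes\sigma_n)+b_{0,n}\pi_n\big)\Big].
\end{aligned}
$$

Let $N=(F,G)$, and let $|N|$ be its norm in $X_0\times X_{1/2}(\ell^2)$.

A *$(p,\kappa)$-solution on $[0,\tau]$*, with $\tau$ a bounded stopping time, satisfies (3.4) in integral form and has $\|U\|_{X_1},|N(U)|\in L^p(0,\tau,\mu)$ a.s. A solution on $[0,\tau)$ is a solution on each $[0,\tau_j]$ for some stopping times $\tau_j\uparrow\tau$. This is the solution concept of [1].

**Theorem 3.3** (Global well-posedness and regularity). *Let Assumption 3.1 and (3.2) hold, and let $(p,\kappa)$ be admissible. Let $U_0$ be $\mathscr F_0$-measurable with values in $\mathrm{Tr}$.*

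1. *There is a $(p,\kappa)$-solution $U$ on $[0,\infty)$ with datum $U_0$, and every local solution with this datum is a restriction of $U$. A.s., for all $\vartheta\in[0,\frac12)$ (only $\vartheta=0$ if $p=2$),*
$$U\in C([0,\infty);\mathrm{Tr})\cap H^{\vartheta,p}_{\rm loc}([0,\infty),\mu;X_{1-\vartheta}).$$
2. *If $U_0^n\to U_0$ in probability in $\mathrm{Tr}$, then $U^n\to U$ in probability in $C([0,T];\mathrm{Tr})$ for all $T<\infty$.*
3. *A.s., $\partial_zv\in L^2_{\rm loc}((0,\infty);H^1)$ and, for all $\vartheta\in[0,\frac12)$, $k\in(2,\infty)$ and $\alpha_i<1\wedge\gamma_i$,*
$$v\in H^{\vartheta,k}_{\rm loc}((0,\infty);H^{1+\alpha_0-2\vartheta}_{k,k}),\qquad\theta\in H^{\vartheta,k}_{\rm loc}((0,\infty);H^{1+\alpha_1-2\vartheta}_{k,k}).\tag{3.5}$$
4. *In the isothermal case with $\gamma_0>1$, suppose that $b,b_0,f$ are bounded in $C^{\gamma_0-1}$ and $g$ is bounded in $C^{\gamma_0}$, on bounded sets of $(\mathbf x,\xi,\eta)$ and uniformly in $(t,\omega)$. Then (3.5) holds for all $\alpha_0<\gamma_0$.*

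The critical weight $\kappa=p(1-\frac1q-\frac\delta2)-1$ gives $s_0=\frac2q$. Every parameter choice in [1] is covered, since $\delta<\frac12$ implies $\frac2{1-\delta}<\frac2\delta$. Thus Theorem 3.3 contains [1, Theorems 3.12 and 3.13], read as in Remark 3.2. With $\rho=\delta_1-\delta_0$ it also contains [1, Theorem 8.6], except for an additional first-order drift in the temperature equation, which we do not consider.

*Proof of Theorem 1.1.* Choose $\delta\in(0,1)$ with $\delta>1-\gamma_0$. Take $q=2$, $\rho=1-\delta$, $p=\frac2{1-\delta}$ and $\kappa=0$. Then $\mathbb H^1\times H^1\hookrightarrow\mathrm{Tr}=\mathbb B^1_{2,p}\times B^\delta_{2,p}$, so Theorem 3.3 applies. Hölder regularity follows from (3.5) by Sobolev embedding with $k$ large, taking $\vartheta$ near $0$ for space and near $\frac12$ for time. ∎

## 4. Local well-posedness

Fix $T<\infty$ and an admissible pair. Let $X_*=E^{2-\delta-(1+\kappa)/p}_{q,2}$, with norm $\|\cdot\|_*$. For an interval $I$, set

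$$\|U\|_{Z(I)}=\sup_I\|U\|_{\rm Tr}+\|U\|_{L^p(I,\mu;X_1)},\qquad\|U\|_{Y(I)}=\|U\|_{L^{2p}(I,\mu;X_*)},$$

and let $\|N\|_{D(I)}$ be the $L^p(I,\mu)$-norm of $|N|$. The smoothness of $X_*$ lies halfway between those of $\mathrm{Tr}$ and $X_1$. So $\|U\|_*^2\lesssim\|U\|_{\rm Tr}\|U\|_{X_1}$ by interpolation, and

$$\|U\|_{Y(I)}\lesssim\|U\|_{Z(I)}\quad\text{uniformly in }I.\tag{4.1}$$

### 4.1. Estimates of the nonlinearities

**Lemma 4.1.**

1. *For $1<r,\zeta<\infty$, the transport term in $F$ is given by a bounded bilinear map $E^1_{2r,\zeta}\times E^1_{2r,\zeta}\to E^0_{r,\zeta}$.*
2. *For $1<k,\zeta<\infty$ and $s\in[0,1]$ with $s<\gamma_0$,*
$$\|F_0(v)\|_{H^{s-1}_{k,\zeta}}+\|g(v)\|_{H^s_{k,\zeta}}\lesssim1+\|v\|_{H^1_{k,\zeta}}.$$
3. *There is $L$ such that $|N(U)|\le L(1+\|U\|_*)^2$ and*
$$|N(U)-N(U')|\le L(1+\|U\|_*+\|U'\|_*)\|U-U'\|_*.\tag{4.2}$$
*Here $X_*$ can be replaced by $E^{1+1/q-\delta/2}_{q,2}$, which contains it.*

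*Proof.* (1) Integration in $z$ gives $\|u(v)\|_{2r,\infty}\lesssim\|v\|_{H^1_{2r,\zeta}}$. Since $\operatorname{div}u=0$, Hölder's inequality yields

$$\|\operatorname{div}(u\phi)\|_{H^{-j}_{r,\zeta}}\lesssim\|v\|_{H^1_{2r,\zeta}}\|\phi\|_{H^{1-j}_{2r,\zeta}}\qquad(j=0,1).$$

Interpolation gives the case $j=\rho$.

(2) Use the chain rule for $g(v)$, and (2.3) for the divergence term of $F_0$.

(3) Let $\frac1r=\frac1q+\frac\delta2<1$. By (2.1) and $q\le\frac2\delta$,

$$X_*\hookrightarrow E^{1+1/q-\delta/2}_{q,2}\hookrightarrow E^1_{2r,2},\qquad E^0_{r,2}\hookrightarrow X_0,\qquad H^1_{r,2}\hookrightarrow H^{1-\delta}_{q,2}.$$

So (1) handles the transport term. Next,

$$|g(v)-g(v')|+|\nabla(g(v)-g(v'))|\lesssim|\nabla(v-v')|+|v-v'|(1+|\nabla v'|).$$

The Hölder inequality used in (1) therefore bounds $g(v)-g(v')$ in $H^1_{r,2}$ by the right side of (4.2). By (2.3), this also handles the divergence term of $F_0$. The other terms of $F_0$ are Lipschitz from $H^1_{2r,2}$ to $H^0_{r,2}$. Finally, $N(0)$ is bounded by (2). ∎

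### 4.2. Stochastic maximal regularity for the linearized problem

Our external input is [5, Theorems 1.2 and 5.2]; for the continuity in time see also [3, Theorem 1.2]. In this subsection we drop the indices $q,\zeta$.

**Theorem 4.2** (Agresti–Veraar). *Let $(a,\sigma)$ be any parabolic $C^\gamma$-pair. Let $|s|<\gamma$ and $\zeta=q\in[2,\infty)$, and assume (3.3). Let*

$$\phi_0\in L^p_{\mathscr F_0}(\Omega;B^{1+s-2(1+\kappa)/p}_p),\qquad(\mathsf f,\mathsf g)\in L^p(\Omega\times(0,T),\mu;H^{s-1}\times H^s(\ell^2)).$$

*Then*

$$d\phi=[\operatorname{div}(a\nabla\phi)+\mathsf f]\,dt+\sum_n[\sigma_n\cdot\nabla\phi+\mathsf g_n]\,d\beta^n,\qquad\phi(0)=\phi_0,\tag{4.3}$$

*has a unique solution in $L^p(\Omega\times(0,T),\mu;H^{1+s})$. Its norms in*

$$L^p(\Omega;C([0,T];B_p^{1+s-2(1+\kappa)/p}))\quad\text{and}\quad L^p(\Omega;H^{\vartheta,p}(0,T,\mu;H^{1+s-2\vartheta}))$$

*are bounded by a constant times the norm of the data, for $0\le\vartheta<\frac12$ (only $\vartheta=0$ if $p=2$).*

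Two consequences will be used throughout.

*Uniformity.* One constant works for all pairs with given Hölder and parabolicity bounds. Indeed, given a sequence of such pairs, enlarge $\mathscr F_0$ by an independent random index selecting one of them, and apply the theorem to this random pair.

*Stopping.* A solution on $[0,\tau]$ is the restriction of the solution whose forcing is cut off at $\tau$. To see this, stop their difference so that its norm is bounded, and continue it by the heat equation. It then solves the homogeneous problem for a pair switched to $(I,0)$ at a stopping time, so it vanishes. Hence the estimates hold up to stopping times. By localization, data with a.s. finite norms give solutions with paths in the stated spaces.

Proposition A.1 extends all of this to $\zeta=2<q$ and $|s|<1$. That case is needed only when $q>2$ in (3.2).

**Proposition 4.3.** *In both cases, the same conclusions hold for the operators $(\mathcal A,\mathcal B)$ on the spaces $\mathbb H$ and $\mathbb B$, provided $0\le s<\gamma_0$.*

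*Proof.* A solution $v$ satisfies (4.3) componentwise, with the additional forcing terms

$$-\sum_{i\in\{x,y\}}\partial_i\mathbb Q\Big[\sum_ja_{ij}\partial_jv\Big]+\frac h2\,\mathbb P\sum_n\operatorname{div}(\mathbb Q[\sigma_n\cdot\nabla v]\otimes\sigma_n)\quad\text{and}\quad-\mathbb Q[\sigma_n\cdot\nabla v].$$

By Lemma 2.1, (2.3) and interpolation, their norms in $H^{s-1}$ and $H^s(\ell^2)$ are at most $\varepsilon\|v\|_{H^{1+s}}+C_\varepsilon\|v\|_{H^{s-1}}$.

Let $y(t)=\mathbf E\int_0^t\|v\|^p_{H^{1+s}}d\mu$, and let $\mathcal D$ be the $p$-th power of the norm of the data. For small $\varepsilon$, the scalar estimate gives

$$y(t)\lesssim\mathcal D+\int_0^t\mathbf E\|v\|^p_{H^{s-1}}\,d\mu.\tag{4.4}$$

The equation, Burkholder's inequality and $L^p(\mu)\hookrightarrow L^2$ give $\mathbf E\|v(t)\|^p_{H^{s-1}}\lesssim\mathcal D+y(t)$. Hence $y(T)\lesssim\mathcal D$ by Gronwall's lemma.

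This bound is uniform along the family $((1-\lambda)I+\lambda a,\lambda\sigma)$, $0\le\lambda\le1$. At $\lambda=0$ we have the heat equation, which commutes with $\mathbb P$. The method of continuity gives existence. The other norms are estimated by viewing $v$ as a solution of a forced heat equation. The stopping argument is unchanged. ∎

The operator $\nabla_H\int_0^z$ maps $H^1$ to $H^0$ and $H^0$ to $H^{-1}$, hence $H^{1-\delta}$ to $H^{-\delta}$. Since $\rho\le1$, we can solve first for $\theta$, with $s=1-\delta-\rho$, and then for $v$, with $s=1-\delta$. So the *linear system*, meaning (3.4) with a given forcing $N$ in place of $N(U)$, is uniquely solvable. For stopping times $\tau\le T$,

$$\mathbf E\|U\|^p_{Z(0,\tau)}\lesssim\mathbf E\|U(0)\|^p_{\rm Tr}+\mathbf E\|N\|^p_{D(0,\tau)}.\tag{4.5}$$

In particular, every $(p,\kappa)$-solution has the path regularity of Theorem 3.3(1) on its interval of existence.

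### 4.3. Existence and uniqueness

**Lemma 4.4** (Gronwall estimate). *Let $U$ solve the linear system on $[0,\tau)$, $\tau\le T$. Assume that, for constants $c,R\ge0$ and a process $\Lambda\ge0$,*

$$|N|\le\Lambda(\|U\|_*+c),\qquad\int_0^\tau\Lambda^{2p}d\mu\le R\quad\text{a.s.}$$

*Then $\mathbf E\|U\|^p_{Z(0,\tau)}\le C_R(\mathbf E\|U(0)\|^p_{\rm Tr}+c^p)$.*

*Proof.* Assume that the right side is finite. By stopping and monotone convergence, we may also assume that $U$ is a solution on $[0,\tau]$ and $\|U\|_{Y(0,\tau)}$ is bounded. Then the left side is finite by (4.5). Put

$$\tau_j=\inf\Big\{t:\int_0^t\Lambda^{2p}d\mu\ge j\varepsilon\Big\}\wedge\tau,\qquad y_j=\mathbf E\|U\|^p_{Z(0,\tau_j)}.$$

Apply (4.5) up to $\tau_{j+1}$, and use Hölder's inequality separately on $(0,\tau_j)$ and $(\tau_j,\tau_{j+1})$. By (4.1),

$$y_{j+1}\le C_R(\mathbf E\|U(0)\|^p_{\rm Tr}+c^p)+CR^{1/2}y_j+C\varepsilon^{1/2}y_{j+1}.$$

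Choose $C\varepsilon^{1/2}\le\frac12$ and iterate. For $j>R/\varepsilon$ we have $\tau_j=\tau$. ∎

**Proposition 4.5** (Local existence and uniqueness). *Two solutions with the same datum agree as long as both exist. For each datum there are stopping times $0<\tau_j\uparrow\tau\le T$ and a process $U$ solving (3.4) on every $[0,\tau_j]$, such that a.s.*

$$\|U\|_{Y(0,\tau)}<\infty\quad\Longrightarrow\quad\tau_j=T\text{ for large }j.\tag{4.6}$$

*Proof.* For uniqueness, apply Lemma 4.4 to $U-U'$ with $c=0$ and $\Lambda=L(1+\|U\|_*+\|U'\|_*)$, stopped when $\int\Lambda^{2p}d\mu$ reaches $R$. Then let $R\to\infty$.

For existence, partitioning $\Omega$ into $\mathscr F_0$-sets reduces us to bounded $U_0$. Start with $\tau_0=0$. Suppose that $U$ is constructed on $[0,\tau_j]$ with $\|N(U)\|_{D(0,\tau_j)}$ bounded. For $V\in L^p(\Omega;Y(0,T))$ and $t>\tau_j$, define

$$\ell_V(t)=\big\|1+\|V\|_*\big\|_{L^{2p}(\tau_j,t,\mu)},\qquad N_\varepsilon(V)=\psi(\ell_V/\varepsilon)N(V),$$

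where $\psi(x)=(2-x)_+\wedge1$. For $t\le\tau_j$ set $N_\varepsilon(V)=N(U)$. Then $\|N_\varepsilon(V)\|_{D(0,T)}$ is bounded, and pathwise

$$\|N_\varepsilon(V)-N_\varepsilon(V')\|_{D(0,T)}\le8L\varepsilon\|V-V'\|_{Y(0,T)}.\tag{4.7}$$

To prove (4.7), assume by symmetry that $\ell_V$ reaches $2\varepsilon$ no later than $\ell_{V'}$. Split the difference as

$$\psi(\ell_V/\varepsilon)\,[N(V)-N(V')]+[\psi(\ell_V/\varepsilon)-\psi(\ell_{V'}/\varepsilon)]\,N(V').$$

The first term is supported where $\ell_V,\ell_{V'}\le2\varepsilon$, so it contributes at most $4L\varepsilon\|V-V'\|_Y$ by (4.2). The second is supported where $\ell_{V'}\le2\varepsilon$, so it contributes at most $\varepsilon^{-1}\|V-V'\|_Y\,L(2\varepsilon)^2$.

Map $V$ to the solution of the linear system with data $(U_0,N_\varepsilon(V))$. By (4.1), (4.5) and (4.7), this is a contraction on $L^p(\Omega;Y(0,T))$ for some $\varepsilon>0$ independent of $j$. Its fixed point $V$ extends $U$ and solves (3.4) up to

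$$\tau_{j+1}=\inf\{t>\tau_j:\ell_V(t)\ge\varepsilon\}\wedge T.$$

Clearly $\tau_1>0$. Each step that ends before $T$ adds $\varepsilon^{2p}$ to $\int(1+\|U\|_*)^{2p}d\mu$, which proves (4.6). ∎

## 5. Regularity in the subcritical setting

By the *subcritical setting* we mean (3.2) together with

$$\kappa=0,\qquad\tfrac2p<1-\tfrac1q-\tfrac\delta2,\qquad\delta+\rho\ge1.\tag{5.1}$$

**Proposition 5.1** (Instantaneous regularization). *Under (5.1), every solution on $[0,\tau)$ satisfies (3.5) and assertion (4) of Theorem 3.3 on $(0,\tau)$.*

*Proof.* Write $\phi\in\mathcal L(X)$ if a.s. $\phi\in L^m_{\rm loc}((0,\tau);X)$ for all $m<\infty$. Each of the two linear equations of Subsection 4.2 has the following property, for $(s,k,\zeta)$ in its allowed range:

$$\phi,\mathsf f\in\mathcal L(H^{s-1}_{k,\zeta}),\ \ \mathsf g\in\mathcal L(H^s_{k,\zeta})\quad\Longrightarrow\quad\phi\in H^{\vartheta,m}_{\rm loc}((0,\tau);H^{1+s-2\vartheta}_{k,\zeta})\tag{5.2}$$

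for all $\vartheta\in[0,\frac12)$ and $m\in(2,\infty)$. Indeed, let $\eta(t)$ be smooth and vanish near $0$. Then $\eta\phi$ has zero datum and forcing $(\eta\mathsf f+\eta'\phi,\eta\mathsf g)$. Stop this forcing when its norm becomes large, and solve in the new spaces. The result equals $\eta\phi$ up to the stopping time, by uniqueness with $k=\zeta=2$ and the smaller of the old and new values of $s$ and of the time exponent.

Below, (5.2) is always applied first to $\theta$ and then to $v$.

*Step 1: Integrability in time.* By (5.1), $\mathrm{Tr}\hookrightarrow E^{1+1/q-\delta/2}_{q,2}$. So $|N(U)|$ is locally bounded by Lemma 4.1(3). Now (5.2) gives $U\in\mathcal L(X_1)\subset\mathcal L(E^{2-\delta}_{2,2})$.

*Step 2: Integrability in space.* Increasing $\delta$ while keeping $\delta+\rho$ fixed, we may assume in this step that $\delta\ge\frac12$. Suppose that $U\in\mathcal L(E^{2-\delta}_{k,k})$ for some $k\ge2$, and let $\frac1r=\frac1k+\delta-\frac12$. By (2.1),

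$$E^{2-\delta}_{k,k}\hookrightarrow E^1_{2r,k},\qquad E^0_{r,k}\hookrightarrow E^{1-2\delta}_{k,k}.$$

Thus the transport term lies in $\mathcal L(E^{1-2\delta}_{k,k})$ by Lemma 4.1(1). For finite $k'\ge k$ with $\frac1{k'}\ge\frac1k-\frac{1-\delta}3$, the isotropic Sobolev embedding gives

$$E^{1-2\delta}_{k,k}\hookrightarrow E^{-\delta}_{k',k'},\qquad E^{2-\delta}_{k,k}\hookrightarrow E^1_{k',k'}.$$

Lemma 4.1(2) and (5.2) yield $U\in\mathcal L(E^{2-\delta}_{k',k'})$. Finitely many iterations reach any finite $k$.

*Step 3: Proof of (3.5).* Now $u,\nabla v,\theta\in\mathcal L(L^k)$ for all $k$. Applying (5.2) with $s=0$ gives $\theta\in\mathcal L(H^1_{k,k})$. Hence $u\cdot\nabla v$, $u\cdot\nabla\theta$ and $\nabla_H\int_0^z\theta$ lie in $\mathcal L(L^k)$ for all $k$. Lemma 4.1(2) and (5.2) with $s=\alpha_i\ge0$ give (3.5).

*Step 4: Higher regularity.* Assume the hypotheses of Theorem 3.3(4). Let $0<\alpha_*\le\gamma_0-1$, and suppose that $v\in C((0,\tau);C^{1+\alpha})$ for all $\alpha<\alpha_*$. The product and composition rules in Hölder spaces give $F\in\mathcal L(H^\alpha_{k,k})$ and $G\in\mathcal L(H^{1+\alpha}_{k,k})$ for all $\alpha<\alpha_*$ and all $k$. So (5.2) gives (3.5) for $\alpha_0<1+\alpha_*$. By Sobolev embedding, we may then replace $\alpha_*$ by $(\alpha_*+1)\wedge(\gamma_0-1)$. Start from $\alpha_*=1\wedge(\gamma_0-1)$, which Step 3 allows, and iterate. ∎

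## 6. Global well-posedness – Proof of Theorem 3.3

The next lemma is proved in Section 7.

**Lemma 6.1** (Energy estimate). *Assume (5.1), and let $U$ be a solution on $[0,\tau)$, $\tau\le T$. For all $t_0>0$ and $m<\infty$, a.s. on $\{\tau>t_0\}$,*

$$\sup_{[t_0,\tau)}\big(\|v\|_2+\|\partial_zv\|_2+\|\theta\|_m\big)+\int_{t_0}^\tau\big(\|v\|_{H^1}^2+\|\partial_zv\|_{H^1}^2\big)\,dt<\infty.$$

*Proof of Theorem 3.3.* For (1), (3) and (4) we may assume that $U_0$ is bounded. Let $(U,\tau)$ be given by Proposition 4.5. By (4.6) and uniqueness, global existence follows once $\|U\|_{Y(0,\tau)}<\infty$ a.s. for every $T$.

*Step 1: The subcritical setting.* Assume (5.1). Define

$$\frac1{m_1}=\frac12-\frac1{2p},\qquad\frac1{m_2}=\frac1q-\frac{1-\delta}2+\frac1{2p},\qquad\frac1{m_3}=\frac{1-\delta}2-\frac1{2p}.$$

These numbers are positive by (3.2) and (5.1). With $\frac1r=\frac1q+\frac\delta2$, we have $\frac1{m_1}+\frac1{m_2}=\frac1r$ and $\frac1{m_2}+\frac1{m_3}=\frac1q$. Also $X_*\hookrightarrow E^1_{m_2,2}$ by (2.1). Therefore

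$$
\begin{aligned}
\|u\cdot\nabla v\|_{r,2}&\le\|v\|_{m_1,\infty}\|\nabla_Hv\|_{m_2,2}+\|w\|_{m_2,\infty}\|\partial_zv\|_{m_1,2}\\
&\lesssim(\|v\|_{m_1,2}+\|\partial_zv\|_{m_1,2})\|U\|_*,\\
\|u\theta\|_{q,2}&\le\|u\|_{m_2,\infty}\|\theta\|_{m_3,2}\lesssim\|\theta\|_{m_3}\|U\|_*.
\end{aligned}
$$

Since $\delta+\rho\ge1$, these bounds and Lemma 4.1 give $|N(U)|\le\Lambda(1+\|U\|_*)$, where

$$\Lambda=C\Big(1+\min\big\{\|U\|_*,\ \|v\|_{m_1,2}+\|\partial_zv\|_{m_1,2}+\|\theta\|_{m_3}\big\}\Big).$$

The first entry of the minimum lies in $L^{2p}(0,t_0)$ whenever $t_0<\tau$. The second lies in $L^{2p}(t_0,\tau)$ by Lemma 6.1, because (2.2) gives

$$\|\phi\|_{m_1,2}^{2p}\lesssim\|\phi\|_2^{2p-2}\|\phi\|_{H^1}^2.$$

Hence $\int_0^\tau\Lambda^{2p}dt<\infty$ a.s. Stop when this integral reaches $R$, apply Lemma 4.4, and let $R\to\infty$. This gives $\|U\|_{Y(0,\tau)}<\infty$ a.s.

*Step 2: The general case.* By Fubini's theorem, for a.e. $t_0>0$ we have $U(t_0)\in X_1$ a.s. on $\{\tau>t_0\}$. Fix such a $t_0$. Let $\rho'=\rho\vee(1-\delta)$, and choose $p'\ge p$ so large that (5.1) holds for $(p',0)$ and $\rho'$. Condition (3.2) still holds.

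Step 1, started at time $t_0$, gives a global solution $U'$ with datum $\mathbf 1_{\{\tau>t_0\}}U(t_0)$. Both $U$ and $U'$ are $(p,0)$-solutions on $[t_0,\tau)$ for the parameter $\rho'$, so they coincide there.

By Proposition 5.1, $U'$ is continuous on $(t_0,\infty)$ with values in the original space $X_*$. Indeed, the two smoothness exponents of $X_*$ are smaller than $1+(1\wedge\gamma_0)$ and $1+(1\wedge\gamma_1)$, respectively. Thus $\|U\|_{Y(0,\tau)}<\infty$ a.s. on $\{\tau>t_0\}$. Letting $t_0\downarrow0$ proves (1). Assertions (3) and (4) follow from Proposition 5.1 and Lemma 6.1 applied to $U'$.

*Step 3: Continuous dependence.* Put $V_n=U^n-U$, $\Gamma_n=\{\|V_n(0)\|_{\rm Tr}\le1\}$, and

$$\tau^n=\inf\{t:\|U\|_{Y(0,t)}\ge R\ \text{ or }\ \|V_n\|_{Y(0,t)}\ge1\}\wedge T.$$

By (4.2), Lemma 4.4 applies to $\mathbf 1_{\Gamma_n}V_n$ with $c=0$ and $\Lambda=L(1+2\|U\|_*+\|V_n\|_*)$. It gives

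$$\mathbf E\big[\mathbf 1_{\Gamma_n}\|V_n\|^p_{Z(0,\tau^n)}\big]\le C_R\,\mathbf E\big[1\wedge\|V_n(0)\|^p_{\rm Tr}\big]\to0.$$

So $\|V_n\|_{Z(0,\tau^n)}\to0$ in probability. By (4.1), the probability that $\|V_n\|_{Y(0,\tau^n)}=1$ tends to zero. Hence, for all $\varepsilon>0$,

$$\limsup_n\mathbf P(\|V_n\|_{Z(0,T)}>\varepsilon)\le\mathbf P(\|U\|_{Y(0,T)}\ge R).$$

Let $R\to\infty$. ∎

## 7. Energy estimates – Proof of Lemma 6.1

We work on $\{\tau>t_0\}$ and on $[t_0,\tau)$. By Proposition 5.1, $v$ and $\theta$ are continuous there with values in $C^1(\mathbb T^3)$. The letter $M$ denotes a continuous local martingale on this interval.

### 7.1. Preparation

Let $(a,\sigma)$ be any parabolic pair. Suppose that $\phi$ is vector-valued and locally bounded, lies in $L^2_{\rm loc}H^1$, and satisfies

$$d\phi=[\operatorname{div}(a\nabla\phi+\mathsf F)+\mathsf f]\,dt+\sum_n[\sigma_n\cdot\nabla\phi+\mathsf g_n]\,d\beta^n\tag{7.1}$$

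with locally square integrable $\mathsf f,\mathsf F,\mathsf g$. For even $m\ge2$,

$$d\|\phi\|_m^m+c\int_{\mathbb T^3}|\phi|^{m-2}|\nabla\phi|^2\,dt\le\int_{\mathbb T^3}|\phi|^{m-2}\big(m\,\phi\cdot\mathsf f+C|\mathsf F|^2+C|\mathsf g|^2\big)\,dt+dM.\tag{7.2}$$

This follows from Itô's formula, justified by mollification in space. The Hessian $\mathsf H$ of $|\cdot|^m$ at $\phi$ is comparable to $|\phi|^{m-2}I$. The principal terms therefore combine to

$$-\sum_{i,j}\Big(a_{ij}-\tfrac12\sum_n\sigma_{n,i}\sigma_{n,j}\Big)\mathsf H(\partial_i\phi,\partial_j\phi)\le-c_0m|\phi|^{m-2}|\nabla\phi|^2,$$

and Young's inequality handles $\mathsf F$ and $\mathsf g$. A summand $-u\cdot\nabla\phi$ in $\mathsf f$ contributes nothing, since $\operatorname{div}u=0$.

Next, let $\mathcal X,\mathcal Y,\Lambda\ge0$ with $\mathcal X$ continuous and $\int_{t_0}^\tau\Lambda\,dt<\infty$ a.s. Then

$$d\mathcal X+\mathcal Y\,dt\le\Lambda(1+\mathcal X)\,dt+dM\quad\Longrightarrow\quad\sup_{[t_0,\tau)}\mathcal X+\int_{t_0}^\tau\mathcal Y\,dt<\infty\ \text{ a.s.}\tag{7.3}$$

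Indeed, with $e_t=\exp(-\int_{t_0}^t\Lambda)$,

$$e_t(1+\mathcal X_t)+\int_{t_0}^te\mathcal Y\le1+\mathcal X_{t_0}+\int_{t_0}^te\,dM.$$

The right side is a nonnegative local martingale, so it is a.s. bounded. Also $\inf_te_t>0$ a.s.

### 7.2. Estimates of $\theta$, $v$, $\widetilde v$ and $\partial_zv$

*Step 1: The temperature.* Apply (7.2) and (7.3) to $\theta$, with $\mathsf f=-u\cdot\nabla\theta$ and $\mathsf F=\mathsf g=0$. We get $\sup\|\theta\|_m<\infty$ for all $m$, and $\int\|\theta\|_{H^1}^2dt<\infty$.

*Step 2: The kinetic energy.* Let $K=1+\|v\|_{H^1}^2+\|\theta\|_{H^1}^2$ and

$$f_0=b\cdot\nabla v+f(v,\nabla v)+\nabla_H\!\int_0^z\!\theta\,dz'+\frac h2\sum_nb_{0,n}\pi_n,\qquad\text{so that }\|f_0\|_2^2\lesssim K.$$

The projection in the drift disappears when paired with $v$. So (7.2) holds for $v$ with $m=2$ and

$$\mathsf f=f_0-u\cdot\nabla v,\qquad\mathsf F=\frac h2\sum_n\pi_n\otimes\sigma_n,\qquad\mathsf g=g(v)-\pi.$$

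Lemma 2.1 gives $\|\pi\|_2\le\varepsilon\|\nabla v\|_2+C_\varepsilon(1+\|v\|_2)$. Therefore

$$d\|v\|_2^2+c\|\nabla v\|_2^2\,dt\le C(1+\|\theta\|_{H^1}^2+\|v\|_2^2)\,dt+dM.$$

By (7.3), $\sup\|v\|_2<\infty$ and $\int K\,dt<\infty$.

*Step 3: The baroclinic mode.* Let $f_1=f_0+\frac h2\sum_n\pi_n\partial_z\sigma_{n,z}$, so that $\|f_1\|_2^2\lesssim K$. Up to terms independent of $z$, the velocity equation reads

$$dv=[\operatorname{div}(a\nabla v)-u\cdot\nabla v+f_1]\,dt+\sum_n[\sigma_n\cdot\nabla v+g_n(v)]\,d\beta^n.\tag{7.4}$$

Subtract the vertical mean, use Assumption 3.1(2), and integrate by parts in $z$. Then $\widetilde v$ solves (7.1) with

$$
\begin{aligned}
\mathsf f&=-u\cdot\nabla\widetilde v-\widetilde v\cdot\nabla_H\overline v+f_2,\qquad f_2=\widetilde f_1+\sum_{j\in\{x,y\}}\partial_za_{zj}\,\partial_j\overline v,\\
\mathsf F_i&=\overline{\widetilde v_i\widetilde v}+\mathsf F'_i,\qquad \mathsf F'_i=\overline{(\partial_za_{iz})v}\quad(i\in\{x,y\}),\qquad\mathsf F_z=0,\\
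\mathsf g_n&=\widetilde{g_n(v)}+\overline{(\partial_z\sigma_{n,z})v}.
\end{aligned}
$$

Since $H^1\hookrightarrow L^4$, we have $\|f_2\|_2^2+\|\mathsf F'\|_4^2+\|\mathsf g\|_4^2\lesssim K$. Put

$$\psi=|\widetilde v|^2,\qquad\mathcal X=\|\psi\|_2^2,\qquad\mathcal Y=\mathcal X+\int\psi|\nabla\widetilde v|^2\gtrsim\|\psi\|_{H^1}^2.$$

We bound the terms of (7.2) with $m=4$, using (2.2) and $\|\psi\|_3^2\lesssim\|\psi\|_2\|\psi\|_{H^1}$:

$$
\begin{aligned}
\int\psi^2|\nabla_H\overline v|&\le\|\nabla_H\overline v\|_2\|\psi\|_{4,2}^2\lesssim(K\mathcal X\mathcal Y)^{1/2},\\
\int\psi\,\big|\overline{\widetilde v\otimes\widetilde v}\big|^2&\le\int_{\mathbb T^2}\overline\psi^{\,3}\le\|\widetilde v\|_{4,2}^2\|\psi\|_{4,2}^2\lesssim\|v\|_2(K\mathcal X\mathcal Y)^{1/2},\\
\int\psi^{3/2}|f_2|&\le\|f_2\|_2\|\psi\|_3^{3/2}\lesssim K^{1/2}(\mathcal X\mathcal Y)^{3/8},\\
\int\psi\,(|\mathsf F'|^2+|\mathsf g|^2)&\lesssim K\mathcal X^{1/2}.
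\end{aligned}
$$

Young's inequality gives

$$d\mathcal X+c\mathcal Y\,dt\le C(1+\|v\|_2^2)K(1+\mathcal X)\,dt+dM.$$

By Step 2 and (7.3), $\sup\|\widetilde v\|_4<\infty$.

*Step 4: The vertical derivative.* We first check that $\phi=\partial_zv$ lies in $L^2_{\rm loc}([t_0,\tau);H^1)$. Let $D_\varepsilon$ be the vertical difference quotient and $v^\varepsilon=v(\cdot+\varepsilon e_z)$. Let $S_\varepsilon$ be the average over $[z,z+\varepsilon]$, so that $D_\varepsilon=\partial_zS_\varepsilon$. By (7.4), $D_\varepsilon v$ solves (7.1) with $\mathsf f=0$ and

$$\mathsf F=(D_\varepsilon a)\nabla v^\varepsilon+S_\varepsilon(f_1-u\cdot\nabla v)\otimes e_z,\qquad\mathsf g=D_\varepsilon\sigma\cdot\nabla v^\varepsilon+D_\varepsilon[g(v)].$$

Stop when $\|v\|_{C^1}+\|\theta\|_{C^1}\ge R$. Before that time, $D_\varepsilon v$, $\mathsf F$ and $\mathsf g$ are bounded in $L^2$ uniformly in $\varepsilon$. Taking expectations in (7.2) bounds $\mathbf E\int\|\nabla D_\varepsilon v\|_2^2\,dt$ uniformly in $\varepsilon$. Letting $\varepsilon\to0$ proves the claim.

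We may now differentiate (7.4). Since $\partial_zw=-\operatorname{div}_Hv$, the function $\phi$ solves (7.1) with

$$
\begin{aligned}
\mathsf f&=-u\cdot\nabla\phi-\phi\cdot\nabla_Hv+(\operatorname{div}_Hv)\phi,\\
\mathsf F&=(\partial_za)\nabla v+f_1\otimes e_z,\qquad\mathsf g=\partial_z\sigma\cdot\nabla v+\partial_z[g(v)].
\end{aligned}
$$

Here $\|\mathsf F\|_2^2+\|\mathsf g\|_2^2\lesssim K$. In $\int\phi\cdot\mathsf f$, write $v=\overline v+\widetilde v$ and integrate the $\widetilde v$-terms by parts horizontally. This gives

$$
\begin{aligned}
\Big|\int\phi\cdot\mathsf f\Big|&\lesssim\|\nabla_H\overline v\|_2\|\phi\|_{4,2}^2+\|\widetilde v\|_4\|\phi\|_4\|\nabla\phi\|_2\\
&\lesssim K^{1/2}\|\phi\|_2\|\phi\|_{H^1}+\|\widetilde v\|_4\|\phi\|_2^{1/4}\|\phi\|_{H^1}^{7/4}.
\end{aligned}
$$

By (7.2) and Young's inequality,

$$d\|\phi\|_2^2+c\|\phi\|_{H^1}^2\,dt\le C(K+\|\widetilde v\|_4^8)(1+\|\phi\|_2^2)\,dt+dM.$$

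The coefficient is integrable by Steps 2 and 3, so (7.3) completes the proof of Lemma 6.1. ∎

## Appendix A. Stochastic maximal regularity in anisotropic spaces

**Proposition A.1.** *Theorem 4.2 also holds for $\zeta=2<q$ and $|s|<\gamma\wedge1$.*

*Proof.* Uniqueness follows from the case $q=\zeta=2$.

*Step 1: Coefficients independent of $z$.* We complexify. Let $(\epsilon_j)_{j\in\mathbb Z}$ be independent random signs on an auxiliary probability space $\Sigma$. For $\phi=\sum_j\phi_j(x,y)e^{2\pi ijz}$, put

$$J\phi=\sum_j\epsilon_j\phi_j(x,y)e^{2\pi ijz}.$$

For all $1<p,q<\infty$, the Kahane–Khintchine inequalities and Parseval's identity give

$$\|J\phi\|_{L^p(\Sigma;L^q(\mathbb T^3))}\eqsim\Big\|\Big(\sum_j|\phi_j|^2\Big)^{1/2}\Big\|_{L^q(\mathbb T^2)}=\|\phi\|_{q,2}.$$

The same holds for $\ell^2$-valued functions. Applying this with the dual exponents shows that the adjoint

$$J^*\Phi=\sum_j\mathbf E_\Sigma[\epsilon_j\Phi_j]\,e^{2\pi ijz}$$

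is bounded from $L^p(\Sigma;L^q)$ to $L^q(\mathbb T^2;L^2(\mathbb T))$. Clearly $J^*J=I$.

Both maps commute with Fourier multipliers and with multiplication by $z$-independent functions. So they are bounded between $H^s_{q,2}$ and $L^p(\Sigma;H^s_{q,q})$ for all $s$. By interpolation and Fubini's theorem, the same is true for the Besov spaces and the spaces $H^{\vartheta,p}(0,T,\mu;\cdot)$ of Theorem 4.2.

Now apply $J$ to the data, solve (4.3) by Theorem 4.2 for each choice of signs, and apply $J^*$. The result solves (4.3) with the original data and satisfies all the estimates.

*Step 2: General coefficients.* We may assume $|s|<\gamma'<\gamma<1$. Let $(\eta_i(z))$ be a finite smooth partition of unity with $\eta_i$ supported in $|z-z_i|<\varepsilon$. Let $\eta_i^\sharp$ be a cutoff at scale $\varepsilon$ that equals $1$ on this set. With $(a^i,\sigma^i)=(a,\sigma)|_{z=z_i}$, interpolation between $L^\infty$ and $C^\gamma$ gives

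$$\|\eta_i^\sharp(a-a^i)\|_{C^{\gamma'}}+\|\eta_i^\sharp(\sigma-\sigma^i)\|_{C^{\gamma'}}\lesssim\varepsilon^{\gamma-\gamma'}.$$

Let $\phi$ solve (4.3) in the anisotropic class. Then $\eta_i\phi$ solves the equation with coefficients $(a^i,\sigma^i)$, data multiplied by $\eta_i$, and two kinds of error terms. The first kind is

$$\operatorname{div}\big(\eta_i^\sharp(a-a^i)\nabla(\eta_i\phi)\big)\quad\text{and}\quad\eta_i^\sharp(\sigma-\sigma^i)\cdot\nabla(\eta_i\phi).$$

By (2.3), these are absorbed in the estimate of Step 1 once $\varepsilon$ is small. The second kind is

$$-\operatorname{div}(\phi\,a\nabla\eta_i)-\nabla\eta_i\cdot a\nabla\phi\quad\text{and}\quad-\phi\,\sigma\cdot\nabla\eta_i.$$

By (2.3), their norms are at most $C_\varepsilon\|\phi\|_{H^{1+s'}_{q,2}}$ for any $s'$ with $\max\{-\gamma,s-1\}<s'<s$.

Summing over $i$ and interpolating gives (4.4) for $\phi$. Gronwall's lemma and the method of continuity now finish the proof as in Proposition 4.3, the heat equation being covered by Step 1. ∎
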